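# Closing photon-assisted collision channels at all orders in the Floquet Harper-Hofstadter gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colliding bosons in a modulated optical lattice transfer energy from the drive to their transverse motion. Strong confinement is known to remove the single-photon pair processes, but in any harmonic trap or optical lattice some multi-photon channel stays open. We show that a harmonic trap at half the drive frequency, with an explicit central dimple, closes the channels of every photon order within the tight-binding bands. It does so for collisions of up to $k$ atoms, under a condition that is optimal in terms of the bandwidths. For the Munich Harper-Hofstadter parameters the condition gives $k=5$. We then go beyond rate equations. A few weakly interacting atoms stay in the lowest band for all time, with an explicit error bound. At finite density and any fixed ratio of interaction to tunnelling, the low-energy states have a lifetime that grows at least as a stretched exponential of the frequency. These bounds hold for contact interactions, with no cutoff on transverse levels or site occupations.

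## I. Introduction

Periodic driving has produced topological bands for neutral atoms [1] and fractional quantum Hall states of two and three bosons [2]. A major obstacle to larger correlated states is that interactions allow the gas to absorb quanta of the drive. Motion transverse to the lattice is especially harmful, because its spectrum is unbounded [3–6].

Bilitewski and Cooper [4] described the band dynamics of Ref. [1] with golden-rule rates for two-body collisions. They showed that strong transverse confinement forbids the processes with photon transfer $\Delta m=\pm1$, while those with $\Delta m=\pm2$ may remain. Choudhury and Mueller [5] found a critical confinement for shaken lattices within the rotating-wave approximation. Later remedies let the collision products leave the trap [6] or weaken resonances with additional drive tones [7].

Exponentially slow heating has been proved for lattice models with bounded local energies [8–10]. Those theorems exclude both transverse motion and unrestricted boson occupations. For the Bose-Hubbard model slow heating has been observed, and explained by statistical arguments [11]. The Floquet-Magnus expansion of unbounded operators has recently been controlled at finite order [12].

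In this paper we arrange the transverse spectrum so that, modulo the photon energy, it acts as a single excited level. This has three consequences.

1. Inelastic collisions of up to $k$ atoms are forbidden at every photon order. Ref. [4] treats $k=2$ and $|\Delta m|=1$.
2. The exact few-atom dynamics stays close to the lowest band for all time.
3. Low-energy many-body states at finite density live for stretched-exponentially long times. To our knowledge this has not been proved before, even for the Bose-Hubbard model without transverse motion.

We use several known ideas. The trap is a supersymmetric partner of the oscillator [13]. Removing a large commensurate term by a rotating frame is familiar from prethermalisation theory, as is counting the particles needed to absorb one quantum [14]. Other tools are credited where they appear.

Section II defines the model, and Sec. II A constructs the trap. Section II B determines the open collision channels. Section II C treats the exact dynamics, first for a few atoms and then at finite density. Section II D gives parameter windows and the limits of the results.

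## II. Model

We set $\hbar=1$ and $T=2\pi/\omega$. As in Ref. [4], we project the in-plane motion onto the four lowest bands of the static superlattice, which amounts to one orbital per site. The transverse motion is kept in full. For $N$ bosons of mass $M$,

$$
H(t)=\sum_i\left[h_i^\parallel(t)+h_i^z\right]+V,\qquad V=\sum_{i<j}u_{ij}\,\delta(z_i-z_j). \tag{1}
$$

Here $h^\parallel(t)$ is bounded, piecewise continuous and $T$-periodic, and $h^z=p_z^2/2M+V^z(z)$. The operator $u_{ij}$ is the projected in-plane contact interaction, with $0\le u_{ij}\le g_1$.

We take $V^z$ even. Level $n=0,1,\dots$ of a confining potential then has parity $(-1)^n$. With $Q=\sum_i n_i$, the total parity $\Pi=(-1)^Q$ commutes with $H(t)$.

### A. Single-particle states and dispersion

We choose the in-plane quasi-energies $\epsilon$ in an interval $[0,W]$. The lowest Harper-Hofstadter band occupies $[0,w]$, and the other bands lie in $[G,W]$.

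We call a trap *locked* if

$$
V^z(z)=\tfrac12M\omega_z^2z^2+v(z),\qquad \omega_z=\omega/2, \tag{2}
$$

with $v$ even and bounded, and if its excitation energies are

$$
E_n=n\omega_z+\xi_n,\qquad 0<\xi_-\le\xi_n\le\xi_+\quad(n\ge1). \tag{3}
$$

Energies are measured from the ground level, so $E_0=\xi_0=0$.

For every $\xi>0$ there is a locked trap in which all offsets $\xi_n$ equal $\xi$. Put $\zeta=\sqrt{M\omega_z}\,z$ and $s=\xi/\omega_z$, and define

$$
v=-\omega_z\frac{d^2\ln F}{d\zeta^2},\qquad F(\zeta)=\int_{-\infty}^{\infty}|y|^se^{-(\zeta-y)^2}dy. \tag{4}
$$

Integration by parts gives $F''+2\zeta F'=2sF$. Hence $\chi=F'/F$ obeys $\chi'=2s-2\zeta\chi-\chi^2$. With $a=(\partial_\zeta-\zeta-\chi)/\sqrt2$ and $h_{\rm osc}=(\zeta^2-\partial_\zeta^2)/2$,

$$
a^\dagger a=h_{\rm osc}+\tfrac12+s,\qquad aa^\dagger=h_{\rm osc}-\chi'-\tfrac12+s .
$$

These operators share their nonzero eigenvalues, which are $n+s$ with $n\ge1$. The second also has the zero mode $\phi_0\propto e^{-\zeta^2/2}/F$. It equals $h^z/\omega_z$ up to a constant, so $\xi_n=\xi$.

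The dimple is shallow:

$$
v(0)=-2\xi,\qquad \|v\|_\infty=2\xi. \tag{5}
$$

To see this, take $\zeta>0$. Then $\chi>0$, because $(e^{\zeta^2}F')'>0$ and $F'(0)=0$. It follows that $\chi'\le2s$ and $\chi\le2s\zeta$. If $\chi'$ fell to $-2s$, at the first such point we would have $\chi''=-2\chi+4s(\zeta+\chi)>0$, which is impossible.

The precise shape of the dimple is not essential. By the min-max principle, an even perturbation $v_1$ changes every $\xi_n$ by at most $2\|v_1\|_\infty$.

### B. Floquet scattering

Consider $k\ge2$ unbound atoms in the level $n=0$, each with in-plane quasi-energy at most $\epsilon_*\le W$, that scatter into $k$ unbound atoms. Quasi-energy and parity are conserved [3]:

$$
\sum_i\left(\epsilon_i^{\rm f}+E_{n_i}\right)=\sum_i\epsilon_i^{\rm in}+\Delta m\,\omega,\qquad \sum_in_i=2p, \tag{6}
$$

with $p$ an integer. These selection rules hold for the exact scattering matrix at any interaction strength.

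**Result 1.** *In a locked trap with*

$$
k\epsilon_*<\xi_-,\qquad k(W+\xi_+)<\omega, \tag{7}
$$

*every such collision of at most $k$ atoms has $\Delta m=0$ and leaves all atoms in $n=0$. If $\epsilon_*=w$ and $kw<G$, the atoms also remain in the lowest band.*

Inserting Eq. (3) into Eq. (6) gives

$$
\sum_i\left(\epsilon_i^{\rm f}+\xi_{n_i}\right)-\sum_i\epsilon_i^{\rm in}=(\Delta m-p)\,\omega .
$$

Both sums lie in $[0,\omega)$, so they are equal and $\Delta m=p$. Then $\sum_i\xi_{n_i}\le k\epsilon_*<\xi_-$, which forces all $n_i=0$ and hence $\Delta m=0$. Finally, $\sum_i\epsilon_i^{\rm f}\le kw<G$ excludes the higher bands. ∎

By Eq. (4), a trap satisfying Eq. (7) exists exactly when

$$
kW+k^2\epsilon_*<\omega . \tag{8}
$$

This condition is optimal in the following sense. Take any even trap, and any even excited level of energy $E$. Promoting $j$ atoms to this level conserves parity. Suppose that, for each $j=1,\dots,k$, no in-plane energy change in $[-k\epsilon_*,kW]$ balances this promotion modulo $\omega$. Then

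$$
jE \bmod \omega\in(k\epsilon_*,\,\omega-kW),\qquad j=1,\dots,k .
$$

The points $0,E,\dots,kE$ cut a circle of circumference $\omega$ into $k+1$ arcs. The arc from $jE$ to the next point $j'E$ is longer than $k\epsilon_*$ if $j'>j$. It is longer than $kW\ge k\epsilon_*$ if $j'<j$, and this case occurs at least once around the circle. Adding the lengths gives Eq. (8). No criterion based only on $\epsilon_*$ and $W$ can therefore do better in any symmetric trap.

The two confinements studied in Ref. [4] never close all channels, even for $k=2$. Pair collisions within a non-flat lowest band realise all in-plane energy changes in some interval $[-\sigma,\sigma]$ with $\sigma>0$. In a harmonic trap of any frequency $\omega_z$, Dirichlet's approximation theorem gives arbitrarily large $p$ for which $2p\omega_z$ is within $\sigma$ of a multiple of $\omega$. In a sinusoidal lattice the high band gaps tend to zero, so the transverse pair energy again comes within $\sigma$ of large multiples of $\omega$. In both cases a channel with $\Delta m\neq0$ is kinematically open.

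### C. Population dynamics

Result 1 settles the rate equations. In any kinetic equation built from these collisions, a gas in the lowest band and the level $n=0$ never leaves those states. For $k=2$ and $\epsilon_*=W$, the absorbed energy in the rate model of Ref. [4] receives no contribution from photon-assisted collisions, whatever the initial band populations.

We now turn to the exact propagator $\mathcal U(t)$ of Eq. (1).

#### 1. The interaction over one period

The contact interaction is unbounded and couples infinitely many transverse levels. We first show that its effect over one period is nevertheless small in operator norm. Let $\mathcal U_0(t)$ be the non-interacting propagator in a locked trap, and set

$$
U_{\rm osc}=g_1\sqrt{\frac{M\omega_z}{2\pi}},\qquad
\eta_N=\frac{N(N-1)}{\sqrt2}\,U_{\rm osc}T\,(1+2\|v\|_\infty T)^2 .
$$

We claim that, for $\eta_N\le1/5$ and $0\le t\le T$,

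$$
\mathcal U_0^\dagger(t)\,\mathcal U(t)=1-iA(t)+B(t),\qquad \|A\|\le\eta_N,\quad\|B\|\le5\eta_N^2, \tag{9}
$$

where $A(t)=\int_0^t\mathcal U_0^\dagger V\mathcal U_0\,dt'$ as a quadratic form. The derivation combines Kato's smoothness method with a dyadic decomposition of Christ-Kiselev type [15].

First replace $\delta$ by a normalised Gaussian, so that $V$ is bounded. For $v=0$ the relative coordinate of a pair is an oscillator of mass $M/2$. The diagonal of its propagator has the position-independent modulus $(M\omega_z/4\pi|\sin\omega_zt|)^{1/2}$. Since $|\sin\omega_zt|\ge2\,{\rm dist}(t,T\mathbb Z)/T$, any interval $I$ of length at most $T$ satisfies

$$
\sup_t\int_I|\sin\omega_z(t-t')|^{-1/2}dt'\le2\sqrt{T|I|}.
$$

Consider the map from an initial state to its amplitude at a fixed separation $z_0$, as a function of $t\in I$. This map times its adjoint has the diagonal propagator as its kernel. The Schur test therefore gives, for any normalised state,

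$$
g_1\int_I\langle\delta(z_i-z_j-z_0)\rangle_t\,dt\le U_{\rm osc}\sqrt{2T|I|}.
$$

All other coordinates evolve unitarily and drop out. For $v\ne0$, Duhamel's formula in $v(z_i)+v(z_j)$ and Minkowski's inequality multiply this bound by at most $(1+2\|v\|_\infty T)^2$. Averaging $z_0$ over the Gaussian and summing over pairs yields

$$
\int_I\|V^{1/2}\mathcal U_0(t)\psi\|^2dt\le\eta_N\sqrt{|I|/T}\,\|\psi\|^2. \tag{10}
$$

Define $(\Gamma\psi)(t)=V^{1/2}\mathcal U_0(t)\psi$, and let $\mathcal R$ be the part of the kernel of $\Gamma\Gamma^\dagger$ with $t'<t$. The Dyson term of order $j$ is $(-i)^j\Gamma^\dagger\mathcal R^{j-1}\Gamma$.

Bisect $[0,T]$ repeatedly. The region $t'<t$ is the union of the squares in which $t'$ lies in the left half and $t$ in the right half of one dyadic interval. Blocks of side $2^{-l}T$ have mutually orthogonal domains and ranges, and each has norm at most $\eta_N2^{-l/2}$ by Eq. (10). Thus

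$$
\|\mathcal R\|\le\eta_N\sum_{l\ge1}2^{-l/2}=(1+\sqrt2)\,\eta_N .
$$

Summing the Dyson series gives Eq. (9).

As the Gaussian narrows, the interaction converges as a form on the oscillator form domain. Since $h^\parallel$ is bounded, $\mathcal U$ converges strongly and $A$ converges weakly. Norm bounds survive both limits, so Eq. (9) holds for the contact interaction.

#### 2. A few atoms at all times

Let $P$ project onto the states with every atom in the lowest Floquet band and in $n=0$.

**Result 2.** *Let $N\ge2$ and $\eta_N\le1/5$, and suppose that*

$$
\gamma=\min\{G-Nw,\ \xi_--Nw,\ \omega-N(W+\xi_+)\}>0 .
$$

*Then, on a lattice of any size and for every integer $\ell$,*

$$
\|(1-P)\,\mathcal U(\ell T)P\|\le\frac{2\eta_N\omega}{\gamma}. \tag{11}
$$

At fixed $N$ and fixed trap, the probability that any atom is excited is thus $O(U_{\rm osc}^2/\gamma^2)$ and has no secular growth. The bound includes repeated collisions and bound clusters.

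We use the subspace argument of Davis and Kahan [16]. Put $\mathcal F=\Pi\,\mathcal U(T)$ and $\mathcal F_0=\Pi\,\mathcal U_0(T)$. Equation (9) gives $\|\mathcal F-\mathcal F_0\|\le2\eta_N$.

Because $e^{-i\omega_zQT}=\Pi$, we have $\mathcal F_0=e^{-iD_0T}$ with $D_0=\sum_i(\epsilon_i+\xi_{n_i})$. The spectrum of $D_0$ lies in $[0,Nw]$ on the range of $P$. On the complement it lies in $[Nw+\gamma,\omega-\gamma]$.

Let $\theta=NwT/2$, $Z=\mathcal F-e^{-i\theta}$ and $Z_0=\mathcal F_0-e^{-i\theta}$. Then $|Z_0|\le\rho=2\sin(\theta/2)$ on the range of $P$, and $|Z_0|\ge\rho+d$ on the complement, where

$$
d=4\cos\frac{2\theta+\gamma T}{4}\,\sin\frac{\gamma T}{4}\ge\frac{4\gamma}{\omega}.
$$

The last inequality uses $2\theta+\gamma T\le\xi_-T<2\pi/N\le\pi$.

Let $P'$ be the spectral projector of $\mathcal F$ onto $|Z|\le\rho+d/2$. Comparing $(1-P')ZP$ with $(1-P')Z_0P$ gives

$$
(\rho+d/2)\,\|(1-P')P\|\le\rho\,\|(1-P')P\|+2\eta_N .
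$$

Hence $\|(1-P')P\|\le4\eta_N/d$. Comparing $(1-P)Z_0P'$ with $(1-P)ZP'$ gives the same bound for $\|(1-P)P'\|$. Since $P'$ commutes with $\mathcal F$, the norm of $(1-P)\mathcal F^\ell P$ is at most the sum of these two bounds. Equation (11) follows because $\Pi$ commutes with $P$ and $\mathcal U$. ∎

#### 3. Finite density

When $N$ is large, many atoms together can absorb a photon, and we seek a lifetime instead. We use the nearest-neighbour tight-binding form of Eq. (1) on $N_s$ sites of the square lattice:

$$
H(t)=\sum_xH_x+K(t),\qquad
K(t)=-\sum_{\langle xy\rangle}\Big[J_{xy}(t)\!\int\! dz\,\Psi_x^\dagger\Psi_y+{\rm h.c.}\Big],
$$

$$
H_x=\int\! dz\,\Big[\Psi_x^\dagger h^z\Psi_x+\frac{g_1}{2}\Psi_x^\dagger\Psi_x^\dagger\Psi_x\Psi_x\Big]. \tag{12}
$$

The resonant staggering and the modulation have been absorbed in the phases of the periodic amplitudes $J_{xy}(t)$. We choose units in which $|J_{xy}(t)|\le1$, use the trap (4), and write $U=g_1\int\phi_0^4\,dz$.

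Site $x$ holds $N_x=N_x^0+N_x^*$ atoms, of which $N_x^0$ are in $n=0$. Let $\bar K$ be the time average of $K$, and let $\bar V_x$ be the part of the on-site interaction that conserves the transverse quanta $Q_x$ of that site. The target Hamiltonian is

$$
\bar H=\bar K+\sum_x\left(\xi N_x^*+\bar V_x\right).
$$

On states with all atoms in $n=0$, it is the Bose-Hubbard Harper-Hofstadter Hamiltonian $H_{\rm BH}$ with on-site interaction $U$. For a sum $O=\sum_XO_X$ of terms acting on sets of sites $X$, we write $\|O\|_{\rm loc}=\max_x\sum_{X\ni x}\|O_X\|$.

**Result 3.** *Fix $U>0$, a chemical potential $\mu$, and $\xi>0$ with $\xi-\mu\ge80$. There are positive constants $c,C,q_0$, depending only on these three numbers, with the following property. For each integer $q$ with $q_0\le q\le(c\omega)^{1/3}$, there is a static, number-conserving Hamiltonian $H_{\rm eff}$ on the states with all $N_x\le q$, on which*

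$$
\|H_{\rm eff}-\bar H\|_{\rm loc}\le Cq^4/\omega . \tag{13}
$$

*Let $\mathcal P$ project onto the spectrum of $H_{\rm eff}-\mu N$ within $q$ of its minimum. Then the untruncated evolution under Eq. (12) satisfies, for every $\ell\ge0$,*

$$
\left\|\left[\mathcal U(\ell T)-\Pi^\ell e^{-i\ell TH_{\rm eff}}\right]\mathcal P\right\|\le C\,\ell N_s\,2^{-q/2}. \tag{14}
$$

Taking $q\simeq\omega^\alpha$ with $0<\alpha<1/4$ makes the correction (13) vanish at high frequency. Equation (14) then controls the full many-body state as long as $\ell N_s\ll2^{\omega^\alpha/2}$. For Eq. (14) alone, $q$ may be of order $\omega^{1/3}$.

The derivation has four steps. We write $K_q$ for the hopping compressed to $N_x\le q$, and $\mathcal U_q$ for the corresponding propagator. The constant $C$ may change from line to line. It does not depend on $c$, which is chosen small at the end.

*(i) Folding each site.* As $\xi/\omega\to0$ we have $U_{\rm osc}/U\to1$, so $\eta_q\le Cq^2T$. Equation (9), applied to one site with $N_x\le q$, gives

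$$
e^{i\omega_zQ_xt}e^{-iH_xt}=e^{-i\xi N_x^*t}\,[1-iA(t)+B(t)].
$$

The interaction changes $Q_x$ by even amounts. Hence $\bar V_x$ is its average over one period of the rotation by $\omega_zQ_x$:

$$
T\bar V_x=\int_0^Te^{-i\xi N_x^*t}\,\dot A(t)\,e^{i\xi N_x^*t}\,dt .
$$

Integrating by parts gives $\|T\bar V_x-A(T)\|\le4\xi qT\eta_q$. The unitary $\Pi_xe^{-iH_xT}$, with $\Pi_x=(-1)^{Q_x}$, is within $Cq^2T$ of the identity. Its principal logarithm defines a bounded operator $D_x$:

$$
\Pi_xe^{-iH_xT}=e^{-iD_xT},\qquad D_x=\xi N_x^*+\bar V_x+O(q^4T).
$$

Put $S(t)=\prod_xe^{-iH_xt}e^{iD_xt}$, so that $S(T)=\Pi$. Then $\mathcal U_q=S\,\mathcal U'$, where $\mathcal U'$ is generated by

$$
H'(t)=\sum_xD_x+S^\dagger K_qS .
$$

A bond term of $K_q$ acts on at most $2q$ atoms and has norm at most $2q$. It commutes with $Q$, and each factor of $S$ equals $e^{-i\omega_zQ_xt}[1+O(q^2T)]$. Conjugation by $S$ therefore changes the term by $O(q^3T)$. The result still acts on the same two sites and changes their occupations by one.

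*(ii) The effective Hamiltonian.* We use Theorem 1 of Ref. [8]. Suppose a periodic Hamiltonian consists of one- and two-site terms, and the local norms of its static and oscillating parts sum to at most $\Lambda$. Put $\lambda=4\Lambda$, assume $\lambda T\le1/4$, and let $r_0=\lfloor1/(16\lambda T)\rfloor$. Then

$$
\left\|\mathcal U'(T)-e^{-iTH_{\rm eff}}\right\|\le6N_s\Lambda T\,2^{-r_0},\qquad H_{\rm eff}=\sum_{r=0}^{r_0}T^r\Omega_r . \tag{15}
$$

Here $\Omega_0$ is the time average. The Magnus term $\Omega_r$ consists of nested commutators of $r+1$ Hamiltonians and obeys $\|\Omega_r\|_{\rm loc}\le\Lambda\lambda^rr!$ (Ref. [9], Supplementary Material).

These bounds are stated for finite-dimensional sites, with constants independent of the dimension. They extend to our bounded $H'$ by compressing each site with finite-rank projectors and taking the strong limit.

In our case $\Lambda=Cq^2$, so $r_0\ge q$ for small $c$. Using $r!\le r_0^{\,r-1}$,

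$$
\sum_{r=1}^{r_0}2^{r+1}T^r\|\Omega_r\|_{\rm loc}\le5\Lambda\lambda T\le Cq^4T. \tag{16}
$$

Together with step (i), this proves Eq. (13).

*(iii) Highly occupied sites are rare.* Exponential tails of the boson number are known for Bose-Hubbard ground states [17]. We need them for the whole range of $\mathcal P$, with all Magnus terms included.

Each pair term of $\bar V_x$ is positive, conserves $n_i+n_j$, and equals $U$ on $n_i=n_j=0$. Therefore

$$
\bar V_x\ge\tfrac U2N_x^0(N_x^0-1). \tag{17}
$$

Choose $q_0\ge(\xi+U/2)^2/(2U)$. Completing the square in $N_x^0$ gives

$$
h_x\equiv\xi N_x^*+\bar V_x-\mu N_x\ge80N_x-q .
$$

Write $\mathcal H=H_{\rm eff}-\mu N=h_x+Y+H_{\rm rest}$, where $Y$ collects the other terms that act on $x$. Put $f=2^{N_x}$.

If an operator $O$ changes $N_x$ by at most $j$, then $\|fOf^{-1}\|\le2^j\|O\|$. This is the maximum principle for $\beta^{N_x-j}O\beta^{-N_x}$ on $|\beta|\ge1$. The four bonds at $x$ have total norm at most $8q$, and $\Omega_r$ changes $N_x$ by at most $r+1$. Step (i) and Eq. (16) then give, for small $c$,

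$$
\|Y\|,\ \|fYf^{-1}\|\le16q+Cq^4T\le17q .
$$

Trial states with site $x$ empty show that $E_{\min}\equiv\inf\mathcal H\le\inf H_{\rm rest}+17q$.

Let $b=\|f\mathcal P\|$, which is finite, and let $\psi=\mathcal P\psi$ be normalised. The vector $(\mathcal H-E_{\min})\psi$ lies in the range of $\mathcal P$ and has norm at most $q$. Hence

$$
qb^2\ge{\rm Re}\,\langle f\psi,\,f(\mathcal H-E_{\min})\psi\rangle\ge\langle f\psi,\,(80N_x-35q)f\psi\rangle .
$$

The part of $f\psi$ with $N_x<q/2$ has squared norm at most $2^q$. The right-hand side is therefore at least $5q\|f\psi\|^2-40q\,2^q$. Taking the supremum over $\psi$ gives

$$
\|2^{N_x}\mathcal P\|^2\le10\cdot2^q. \tag{18}
$$

*(iv) Removing the truncation.* Conjugation by $f$ changes the generator of $\mathcal U_q$ by at most $24q$ in norm. Thus $\|f\,\mathcal U_q(t)f^{-1}\|\le e^{24qT}\le C$ for $0\le t\le T$. With Eq. (18),

$$
\|\mathbb 1(N_x=q)\,\mathcal U_q(t)\mathcal P\|\le C\,2^{-q/2}.
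$$

On truncated states, $K-K_q$ consists of hops onto sites with $N_x=q$, with norm at most $8q$ per site. Duhamel's formula gives

$$
\|[\mathcal U(T)-\mathcal U_q(T)]\mathcal P\|\le CN_s\,qT\,2^{-q/2}.
$$

Since $\mathcal U_q(T)=\Pi\,\mathcal U'(T)$, adding Eq. (15) proves Eq. (14) for $\ell=1$. The range of $\mathcal P$ is invariant under $e^{-iTH_{\rm eff}}$, so the errors of successive periods at most add. ∎

The protected states are the intended ones. Equation (17) and the single-particle hopping bound of $4$ give

$$
\bar H-\mu N\ge(H_{\rm BH}-\mu N^0)+(\xi-\mu-4)N^*,
$$

where $N^0=\sum_xN_x^0$ and $N^*=\sum_xN_x^*$. Equality holds on states with $N^*=0$. By Eq. (13), states in the range of $\mathcal P$ therefore have an energy per site within $Cq^4/\omega+q/N_s$ of the ground-state value of $H_{\rm BH}-\mu N^0$ on $N_x\le q$. Their density of transversely excited atoms obeys the same bound.

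Result 3 also holds for the strictly two-dimensional driven Bose-Hubbard model. One omits step (i) and uses $D_x=\frac U2N_x(N_x-1)$. The inequality $h_x\ge80N_x-q$ then holds for large $q_0$, and the other steps are unchanged.

### D. Stability for experimental parameters

We take $\omega/2\pi=2.81$ kHz, which is $0.72$ recoil energies [4], and the effective tunnelling $J/2\pi=75$ Hz [1]. The ideal bands at flux $\pi/2$ are

$$
\pm J\left[4\pm(12+2\cos\kappa_1+2\cos\kappa_2)^{1/2}\right]^{1/2},
$$

with Bloch phases $\kappa_1$ and $\kappa_2$. This gives $W=5.66J$, $w=0.215J$ and $G=1.75J$. Equation (7) then yields the following windows, and $kw<G$ holds in each lowest-band case.

| Incoming atoms | $k$ | Window for $\xi/2\pi$ (Hz) |
|---|---|---|
| any of the four bands | 2 | 850–980 |
| lowest band | 2 | 33–980 |
| lowest band | 3 | 49–510 |
| lowest band | 4 | 65–275 |
| lowest band | 5 | 81–135 |

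Corrections to the ideal bands shift these edges, and matter most for the two narrowest windows. Equation (7) itself applies to the exact Floquet bandwidths. The trap frequency $\omega/2$ is no larger than the strong-confinement threshold of Ref. [4].

A real trap follows Eq. (3) for only finitely many levels. If it does so for $n\le2L$, Result 1 still excludes every inelastic channel with $\Delta m\le L$. Indeed, any higher level costs more than $L\omega+k\epsilon_*$, which exceeds the energy available.

For finite photon orders the dimple can even be omitted. Take a harmonic trap with $2\omega_z=\omega+\xi$, where $\xi>k\epsilon_*$ and $kW<\omega$. Equation (6) becomes

$$
\sum_i\left(\epsilon_i^{\rm f}-\epsilon_i^{\rm in}\right)+p\xi=(\Delta m-p)\,\omega .
$$

For $p=0$ this forces $\Delta m=0$. For $p\ge1$ the left side is positive, so it is at least $\omega$. Every open inelastic channel therefore has

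$$
\Delta m>p\ge(\omega-kW)/\xi. \tag{19}
$$

With $\xi/2\pi=100$ Hz, pairs in the lowest band need more than 19 photons.

These results have the following limits.

- As in Ref. [4], higher in-plane orbitals are omitted. They enter at $\Delta m\approx11$ for these parameters [4], and transverse confinement does not remove them.
- For $k\ge3$, Result 1 does not count channels that contain bound clusters. Results 2 and 3 include them within their own ranges of validity.
- The constants in Results 2 and 3 are not optimised, and they do not certify a lifetime for the experiment of Ref. [1].
- Result 3 concerns low-energy states on lattices of up to stretched-exponential size. It makes no claim about thermal states.

## III. Conclusions

A trap locked to half the drive frequency, with its ground level lowered, closes all photon-assisted channels for collisions of up to $k$ atoms in the four-band model. Such a trap exists when $kW+k^2\epsilon_*<\omega$, and no criterion based on these bandwidths can be weaker. For the lowest Harper-Hofstadter band at the experimental parameters, this extends the protection from one photon and two atoms to all photon orders and five atoms.

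The same spectrum controls the exact dynamics. A few weakly interacting atoms remain near the lowest band indefinitely. At finite density and high frequency, correlated low-energy states follow a static Hamiltonian for stretched-exponential times, although both the transverse energy and the site occupations are unbounded. Including the higher in-plane orbitals, and obtaining many-body constants sharp enough for present experiments, remain open.
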